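\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,enumitem,tikz}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Positive correlation in bicircular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected graph $G$ which is not a tree, the bases of the bicircular matroid $B(G)$ are the spanning subgraphs with exactly one cycle in each component. It is shown that two edges can be positively correlated in a uniformly random basis. This settles, in the negative, the question of whether bicircular matroids are balanced in the sense of Feder and Mihail. In fact, balance fails for every graph of sufficiently large treewidth. Two classifications are also obtained. If each cycle is given weight $\lambda>0$, then negative correlation holds on all simple graphs precisely when $\lambda=2$. All bicircular matroids with a given underlying simple graph are balanced, or Rayleigh, precisely when that graph has no cycle of length at least four. The counterexamples are obtained by decomposing weighted sums over unicyclic components at cut vertices, and expressing a covariance in terms of determinants of $2\times2$ transfer matrices.
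\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $G=(V,E)$ be a finite graph, possibly with loops and parallel edges. The bicircular matroid $B(G)$ has as its independent sets those $F\subseteq E$ for which no component of $(V,F)$ has more than one cycle. Here, a loop and a pair of parallel edges both count as cycles. These matroids were introduced by Sim\~oes-Pereira~\cite{Sim72} and studied by Matthews~\cite{Mat77}. The counting and sampling of their bases have been considered by Gim\'enez and Noy~\cite{GimNoy06}, Kassel and Kenyon~\cite{KasKen17} (as cycle-rooted spanning forests), and Guo and Jerrum~\cite{GuoJer21}.

Let $\B(G)$ be the set of all $F\subseteq E$ for which every component of $(V,F)$ has exactly one cycle. Whenever it is nonempty, this is the set of bases of $B(G)$. Given $\lambda>0$ and positive edge weights $(x_h)_{h\in E}$, the \emph{weight} of a set $F$ with $c(F)$ cycles is
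\begin{equation}\label{weight}
\lambda^{c(F)}\prod_{h\in F}x_h .
\end{equation}
Let $\PP_\lambda$ be the probability measure on $\B(G)$ proportional to~\eqref{weight}. For distinct edges $e$ and $f$, let $Z_{ef}$, $Z_e^f$, $Z_f^e$ and $Z^{ef}$ be the total weights of the members of $\B(G)$ which contain the edges in the subscript and avoid those in the superscript, and set
\begin{equation}\label{Delta}
\Delta_G(e,f)=Z_e^f\,Z_f^e-Z_{ef}\,Z^{ef}.
\end{equation}
The edges are \emph{negatively correlated} if $\PP_\lambda(e,f\in F)\le\PP_\lambda(e\in F)\,\PP_\lambda(f\in F)$, which is equivalent to $\Delta_G(e,f)\ge0$. Otherwise they are \emph{positively correlated}.

A matroid is \emph{balanced}~\cite{FedMih92} if, in each of its minors, any two elements are negatively correlated in a uniformly random basis. It is \emph{Rayleigh}~\cite{ChoWag06} if any two of its elements are negatively correlated for all positive weights on the elements. Balance implies rapid mixing of the basis exchange walk, so the sampling problem raises the question of whether bicircular matroids are balanced.\footnote{The question is noted as unresolved in an untypeset remark in the arXiv source of~\cite{GuoJer21}.}

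As an example, let $G_0$ be the graph
\begin{equation*}
\begin{tikzpicture}[scale=1.25]
\coordinate (u) at (90:1);\coordinate (a) at (162:1);\coordinate (v) at (234:1);
\coordinate (w) at (306:1);\coordinate (b) at (18:1);
\foreach \p/\q in {u/a,a/v,u/b,b/w}{\draw (\p)--(\q);\draw (\p) to[bend left=22] (\q);\draw (\p) to[bend right=22] (\q);}
\draw[thick] (v)--node[below]{$f$}(w);
\draw[thick] (90:1.22) circle (0.22);\node at (0.4,1.35){$e$};
\foreach \p in {u,a,v,w,b}{\fill (\p) circle (1.6pt);}
\end{tikzpicture}
\end{equation*}
obtained from a $5$-cycle by tripling every edge except one edge $f$, and attaching a loop $e$ at the vertex opposite $f$.

The following theorem answers the question and delimits the failure of negative correlation. In it, the \emph{underlying simple graph} of $G$ is obtained by deleting loops and merging parallel edges.

\begin{theorem}\label{main}\leavevmode
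\begin{enumerate}[label=\textup{(\alph*)}]
\item For a uniformly random basis $F$ of $B(G_0)$,
\begin{equation}\label{numbers}
\PP(e\in F\mid f\in F)=\frac{32}{126}>\frac{32}{127}=\PP(e\in F),
\end{equation}
so $B(G_0)$ is not balanced. Furthermore, there is a constant $k_0$ such that $B(G)$ is not balanced for any graph $G$ of treewidth at least $k_0$.
\item If $\lambda=2$, then any two edges of any graph are negatively correlated, for all positive edge weights. For every other $\lambda>0$, there is a simple planar graph with two edges which are positively correlated when all edge weights are~$1$.
\item For a connected simple graph $H$, the following are equivalent:
\begin{itemize}
\item $B(G)$ is Rayleigh for every $G$ with underlying simple graph $H$.
\item $B(G)$ is balanced for every $G$ with underlying simple graph $H$.
\item $H$ has no cycle of length at least $4$.
\end{itemize}
\item If $n\ge3$, $0<\lambda\le1$ and all edge weights are $1$, then any two edges of the complete graph $K_n$ are negatively correlated.
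\end{enumerate}
\end{theorem}

To prove the theorem, a $2\times2$ matrix will be attached to each graph with two marked vertices (see~\eqref{T}). These matrices multiply when graphs are joined in series (see~\eqref{mult}), and $\Delta_G(e,f)$ can be written in terms of their determinants for a family of graphs which includes $G_0$ (see~\eqref{key}). For $\lambda<2$, the resulting expression has one negative term, and repeated joining in series makes this term dominant.

The paper is arranged as follows. Section~\ref{prop} collects the known facts which are needed. Section~\ref{conn} describes earlier results on correlation for related matroids and measures. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{disc} contains some consequences and remaining questions.

\section{Properties of $B(G)$}\label{prop}
The following facts about bicircular matroids and negative correlation will be used.
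\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1mm]
\item It is shown in~\cite{Mat77} that $B(G)$ is the transversal matroid presented by the sets $E_v$ of edges incident to $v$, for $v\in V$. In terms of orientations, a connected graph can be oriented with all indegrees equal to $1$ if and only if it has exactly one cycle (see for example~\cite[Sec.~4.2]{Beh24}). The cycle must then be directed, and all other edges must point away from it. There is therefore one such orientation if the cycle is a loop, and there are two otherwise.

\item For any edge $h$, $B(G)\backslash h=B(G\backslash h)$, and if $h$ is not a loop of $G$, then $B(G)/h=B(G/h)$ (see~\cite{Mat77}). Hence, if $G'$ is a graph minor of $G$, then $B(G')$ is a minor of $B(G)$.

\item It is shown by Choe and Wagner~\cite{ChoWag06} that every Rayleigh matroid is balanced, and by Wagner~\cite{Wag05} that every matroid of rank at most $3$ is Rayleigh. In particular, $B(G)$ is Rayleigh if $|V|\le3$.

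\item A polynomial has the \emph{half-plane property} if it is identically zero, or is nonzero whenever all of its variables have positive real part. It is shown by Choe, Oxley, Sokal and Wagner~\cite[Sec.~4]{COSW04} that this property is preserved by deleting all monomials which are not squarefree. If a real homogeneous multiaffine polynomial $P$ has the property, then
\begin{equation}\label{HPP}
\frac{\partial P}{\partial x_e}\,\frac{\partial P}{\partial x_f}-P\,\frac{\partial^2P}{\partial x_e\,\partial x_f}\ge0
\end{equation}
at every real point (see~\cite{ChoWag06} and~\cite[Thm.~5.6]{Bra07}).

\item It is shown by Robertson and Seymour~\cite{RobSey86} that, for each planar graph $G'$, every graph of sufficiently large treewidth has $G'$ as a minor.
\end{enumerate}

\section{Connections with other matroids and measures}\label{conn}
The earlier results closest to Theorem~\ref{main} are listed below.
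\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1mm]
\item\emph{General matroids.} Graphic matroids, and more generally regular matroids, are balanced~\cite{FedMih92}. The first matroid with a positively correlated pair was found by Seymour and Welsh~\cite{SeyWel75}, and a paving example is due to Jerrum~\cite{Jer06}. Huh, Schr\"oter and Wang~\cite{HuhSchWan22} proved that the ratio $Z_{ef}Z^{ef}/(Z_e^fZ_f^e)$ is at most $2$ for the bases of any matroid, and gave examples with ratio $8/7$. A construction of Divoux and Wang, reported in~\cite{LeaLi26}, raises the lower bound to $4/3$.

\item\emph{Transversal matroids.} Choe and Wagner~\cite[Sec.~5]{ChoWag06} found a transversal matroid of rank $4$ which is not balanced. A truncated graphic example, attributed to Seymour, Winkler and Sudan, appears in~\cite{FedMih92}. Both consist of several pieces joined at one of the two correlated elements, and this arrangement is also used in Section~\ref{proof}. In both, however, the other correlated element is free. In the transversal example it lies in all four sets of the presentation, whereas an element of $B(G)$ lies in at most two of the sets $E_v$.

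\item\emph{Lattice path and multi-path matroids.} Lattice path matroids, which are presented by antichains of intervals of a linear order, are balanced, as shown by Cohen, Tetali and Yeliussizov~\cite{CohTetYel15}. The multi-path matroids of Bonin and Gim\'enez~\cite{BonGim07} are defined in the same way from a cyclic order.

\item\emph{Cycle-weighted measures.} If each cycle has weight $2-2\cos\theta$, where $e^{i\theta}$ is its holonomy for a unitary connection on $G$, then the measure on $\B(G)$ is determinantal, and its edges are negatively correlated (see Kenyon~\cite{Ken11}). General cycle weights are considered in~\cite{KasKen17}, and constant cycle weights are used for approximate counting in~\cite{GuoJer21}. The case $\lambda=2$ of Theorem~\ref{main}(b) is not new. It is an instance of the half-plane property for matching polynomials in~\cite[Sec.~10]{COSW04}, and the short argument is included for completeness.
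\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{proof}
The proof has four parts.
\begin{itemize}[leftmargin=6mm,itemsep=1mm]
\item In Subsection~\ref{transfer}, weighted sums are decomposed at a cut vertex, and the formula~\eqref{key} is derived.
\item In Subsection~\ref{positive}, positively correlated edges are constructed. This gives~(a), the second assertion of~(b), and one implication of~(c).
\item In Subsection~\ref{negative}, the proofs of~(b) and~(c) are completed.
\item In Subsection~\ref{complete}, (d) is obtained by enumerating bases according to the number of vertices on cycles.
\end{itemize}

\subsection{Transfer matrices}\label{transfer}
For a graph $L$ and a set $S$ of its vertices, let $Z(L;S)$ be the total weight of the edge sets $F$ of $L$ such that
\begin{itemize}[leftmargin=6mm]
\item each component which meets $S$ is a tree containing exactly one vertex of $S$, and
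\item each other component has exactly one cycle.
\end{itemize}
Components are always taken in the spanning subgraph with edge set $F$. Thus, these are the sets for which every component becomes unicyclic once a new loop is attached at each vertex of~$S$. Braces will be omitted from nonempty sets $S$.

Suppose that $L$ is the union of edge-disjoint graphs $L_1$ and $L_2$ with a single common vertex~$w$. For an edge set of $L$, every component avoiding $w$ lies in $L_1$ or in $L_2$. The component containing $w$ is the union of a connected subgraph of $L_1$ and a connected subgraph of $L_2$, and each of its cycles lies in one of these two subgraphs. It is therefore a tree exactly when both are trees, and it is unicyclic exactly when one is a tree and the other is unicyclic. Hence, for sets $S_i$ of vertices of $L_i$ not containing $w$,
\begin{align}
Z(L;S_1\cup S_2\cup w)&=Z(L_1;S_1\cup w)\,Z(L_2;S_2\cup w),\label{cut1}\\
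Z(L;S_1\cup S_2)&=Z(L_1;S_1\cup w)\,Z(L_2;S_2)+Z(L_1;S_1)\,Z(L_2;S_2\cup w),\label{cut2}
\end{align}
as is seen by applying these observations after attaching loops at $S_1\cup S_2$.

Define a \emph{leg} to be a connected graph $L$ with an initial vertex $u$ and a different final vertex~$v$. For a leg, set
\begin{equation}\label{T}
T(L)=\begin{pmatrix}c&a\\d&b\end{pmatrix}
=\begin{pmatrix}Z(L;v)&Z(L;\emptyset)\\Z(L;u,v)&Z(L;u)\end{pmatrix}.
\end{equation}
Also, let $g(L)$ be the total weight of the edge sets which contribute to both $b$ and $c$. These are the sets in which one component is a tree containing both $u$ and $v$, and all other components are unicyclic.

Let $LL'$ be the leg formed from disjoint legs $L$ and $L'$ by identifying the final vertex of $L$ with the initial vertex of $L'$. Then
\begin{equation}\label{mult}
T(LL')=T(L)\,T(L')\qquad\text{and}\qquad g(LL')=g(L)\,g(L').
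\end{equation}
The four entries of the first equation are cases of~\eqref{cut2}. The second holds because a tree which contains both ends of $LL'$ passes through the identified vertex.

For legs $L_1$ and $L_2$ with final vertices $v_1$ and $v_2$, let $L$ now denote the graph obtained by identifying their initial vertices to a single vertex $u$. Let $G(L_1,L_2)$ be obtained from $L$ by adding a loop $e$ at $u$ and an edge $f$ joining $v_1$ to $v_2$, with $x_e=x_f=1$. Write $a_i,b_i,c_i,d_i,g_i$ for the quantities associated with $L_i$. It will be shown that, for $G(L_1,L_2)$,
\begin{equation}\label{four}
\begin{aligned}
Z^{ef}&=a_1b_2+b_1a_2,\\
Z_e^f&=\lambda\,b_1b_2,\\
Z_{ef}&=\lambda\,(d_1b_2+b_1d_2),\\
Z_f^e&=c_1b_2+b_1c_2+d_1a_2+a_1d_2+(\lambda-2)\,g_1g_2.
\end{aligned}
\end{equation}
The first two sums are $Z(L;\emptyset)$ and $\lambda Z(L;u)$, which are given by~\eqref{cut2} and~\eqref{cut1}.

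For the other two, observe that deleting $f$ from a basis which contains it leaves exactly one tree component, with all other components unicyclic. If $f$ was on a cycle, then the tree contains both $v_1$ and $v_2$, and one cycle has been lost. Otherwise, the tree contains exactly one of $v_1$ and $v_2$, and no cycle has been lost. Conversely, adding $f$ to any set of either kind gives a basis.

If $e$ is present, then the tree avoids $u$, so it cannot contain both $v_1$ and $v_2$. This gives
\[Z_{ef}=\lambda\bigl(Z(L;u,v_1)+Z(L;u,v_2)\bigr).\]
If $e$ is absent, then the sets whose tree contains both $v_1$ and $v_2$ have total weight $g_1g_2$. They are counted twice in $Z(L;v_1)+Z(L;v_2)$, but should be counted with a factor $\lambda$, so
\[Z_f^e=Z(L;v_1)+Z(L;v_2)+(\lambda-2)\,g_1g_2.\]
Using~\eqref{cut1} and~\eqref{cut2} in these two expressions completes the proof of~\eqref{four}.

When~\eqref{four} is substituted into~\eqref{Delta}, the terms $b_1b_2(d_1a_2+a_1d_2)$ cancel, leaving
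\begin{equation}\label{key}
\frac1\lambda\,\Delta_{G(L_1,L_2)}(e,f)=b_2^2\,\det T(L_1)+b_1^2\,\det T(L_2)+(\lambda-2)\,b_1b_2\,g_1g_2 .
\end{equation}

\subsection{Positively correlated edges}\label{positive}
Throughout this subsection, all edge weights are $1$. Let $P_m$ be the leg consisting of $m$ parallel edges, and let $P_m^k$ be the series composition of $k$ copies of $P_m$. The definitions give
\begin{equation}\label{bundle}
T(P_m)=\begin{pmatrix}m&\lambda\binom m2\\1&m\end{pmatrix},\qquad g(P_m)=m.
\end{equation}

The graph $G_0$ is $G(P_3^2,P_3^2)$. For $\lambda=1$, \eqref{mult} gives $T(P_3^2)=\left(\begin{smallmatrix}12&18\\6&12\end{smallmatrix}\right)$ and $g(P_3^2)=9$, and then~\eqref{four} gives
\[Z^{ef}=432,\qquad Z_e^f=144,\qquad Z_{ef}=144,\qquad Z_f^e=423.\]
So $\PP(e\in F)=288/1143$ and $\PP(e\in F\mid f\in F)=144/567$, which is~\eqref{numbers}.

Next, let $0<\lambda<2$ and $L_1=L_2=P_2^k$. By~\eqref{mult} and~\eqref{bundle}, $\det T(L_i)=(4-\lambda)^k$ and $g_i=2^k$, so the right-hand side of~\eqref{key} is
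\[4^k\,b_1^2\,\bigl(2(1-\lambda/4)^k+\lambda-2\bigr).\]
Since $b_1\ge g_1>0$, this is negative for all sufficiently large $k$.

For $\lambda>2$, take instead the graph obtained from $P_m$ by attaching a loop $e$ at one vertex and a loop $f$ at the other. Then $Z^{ef}=\lambda\binom m2$, $Z_e^f=Z_f^e=\lambda m$ and $Z_{ef}=\lambda^2$, so
\[\Delta_G(e,f)=\lambda^2\Bigl(m^2-\lambda\binom m2\Bigr),\]
which is negative for $m>\lambda/(\lambda-2)$.

Each of these planar graphs $G=(V,E)$ can be converted to a simple planar graph $G'$ by subdividing every edge into three edges. A basis $F'$ of $B(G')$ omits at most one of the three edges arising from any $h\in E$, since otherwise it has a tree component. Let $F$ be the set of those $h$ for which none is omitted. Then $F'$ is a subdivision of $(V,F)$ with pendant paths attached. It follows that $F'\mapsto F$ maps $\B(G')$ onto $\B(G)$, preserves the number of cycles, and has all fibres of size $3^{|E|-|V|}$. Therefore, $F$ has law $\PP_\lambda$ on $\B(G)$, and given $F$, the omitted edges are chosen uniformly and independently. If $e'$ and $f'$ are edges of $G'$ arising from $e$ and $f$, then
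\begin{multline*}
\PP_\lambda(e',f'\notin F')-\PP_\lambda(e'\notin F')\,\PP_\lambda(f'\notin F')\\
=\tfrac19\bigl(\PP_\lambda(e,f\notin F)-\PP_\lambda(e\notin F)\,\PP_\lambda(f\notin F)\bigr).
\end{multline*}
Complementing two events does not change their covariance, so $e'$ and $f'$ are positively correlated. This proves the second assertion of~(b). Applying~(v) and~(ii) of Section~\ref{prop} to the simple planar graph obtained from $G_0$ proves the remaining assertion of~(a).

Finally, let $\lambda=1$, let $L_1$ be $P_4$ with three loops attached at its final vertex, and let $L_2=P_4^2$. Then
\[T(L_1)=\begin{pmatrix}4&18\\1&7\end{pmatrix},\quad g_1=4,\qquad
T(L_2)=\begin{pmatrix}22&48\\8&22\end{pmatrix},\quad g_2=16,\]
where $18=\binom42+4\cdot3$ and $7=4+3$. For $G_1=G(L_1,L_2)$, \eqref{key} gives
\begin{equation}\label{rank4}
\Delta_{G_1}(e,f)=22^2\cdot10+7^2\cdot100-7\cdot22\cdot4\cdot16=-116<0.
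\end{equation}
The underlying simple graph of $G_1$ is a $4$-cycle. Now suppose that a simple graph $H$ has a cycle of length $\ell\ge4$. By adding loops and parallel edges along three consecutive edges of that cycle, one obtains a graph $G$, with underlying simple graph $H$, which contains $G_1$ with $f$ replaced by a path of length $\ell-3$. By~(ii) of Section~\ref{prop}, $B(G_1)$ is a minor of $B(G)$, so $B(G)$ is not balanced. Hence, the second condition in~(c) implies the third.

\subsection{Negatively correlated edges}\label{negative}
Let $\lambda=2$, and consider
\[\prod_{v\in V}\ \sum_{h\in E_v}\epsilon_hx_h,\]
where $\epsilon_h=2$ if $h$ is a loop, and $\epsilon_h=1$ otherwise. Each factor has the half-plane property, and hence so does the product. A squarefree term in its expansion assigns a different incident edge to each vertex, and so corresponds to a spanning subgraph oriented with all indegrees equal to~$1$. By~(i) of Section~\ref{prop}, the sum of the squarefree terms is
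\[P=\sum_{F\in\B(G)}2^{c(F)}\prod_{h\in F}x_h.\]
By~(iv) of Section~\ref{prop}, $P$ satisfies~\eqref{HPP}. The left-hand side of~\eqref{HPP} is $\Delta_G(e,f)/(x_ex_f)$, so the proof of~(b) is complete.

The first condition in~(c) implies the second by~(iii) of Section~\ref{prop}. The matroid of a tree has only one basis. So, to see that the third condition implies the first, it suffices to prove the following statement: if $\lambda=1$, and $G$ is connected with no cycle of length at least $4$, then $\Delta_G(e,f)\ge0$ for all positive edge weights. This will be done by induction on $|V|$, using the argument by which Choe and Wagner~\cite{ChoWag06} treat $2$-sums. For $|V|\le3$, the statement follows from~(iii) of Section~\ref{prop}.

Let $|V|\ge4$. A $2$-connected graph on at least four vertices has a cycle of length at least $4$, so $G$ has a cut vertex $w$. Write $G$ as the union of edge-disjoint connected graphs $J_1$ and $J_2$, each with fewer vertices than $G$, whose only common vertex is $w$. Let $J_i^+$ be $J_i$ with a new loop $\ell_i$ attached at $w$. The inductive hypothesis applies to $J_i^+$, and by continuity it also applies when $\ell_i$ has weight $0$.

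Suppose first that $e$ and $f$ are on the same side, say in $J_1$. Since $J_2$ has a spanning tree, $Z(J_2;w)>0$, so $\ell_1$ can be given the weight $Z(J_2;\emptyset)/Z(J_2;w)$. By the decomposition~\eqref{cut2}, each of the four sums in~\eqref{Delta} for $G$ is then $Z(J_2;w)$ times the corresponding sum for $J_1^+$. Hence,
\[\Delta_G(e,f)=Z(J_2;w)^2\,\Delta_{J_1^+}(e,f)\ge0.\]

Suppose instead that $e$ is in $J_1$ and $f$ is in $J_2$, and give $\ell_1$ and $\ell_2$ weight $1$. Write
\[M_G(e,f)=\begin{pmatrix}Z^{ef}&Z_f^e\\Z_e^f&Z_{ef}\end{pmatrix},\]
so that $\Delta_G(e,f)=-\det M_G(e,f)$. The decomposition~\eqref{cut2} identifies $\B(G)$ with the pairs in $\B(J_1^+)\times\B(J_2^+)$ which use exactly one of $\ell_1$ and $\ell_2$. Therefore,
\[M_G(e,f)=M_{J_1^+}(e,\ell_1)\begin{pmatrix}0&1\\1&0\end{pmatrix}M_{J_2^+}(\ell_2,f),\]
and taking determinants gives $\Delta_G(e,f)=\Delta_{J_1^+}(e,\ell_1)\,\Delta_{J_2^+}(\ell_2,f)\ge0$. This completes the proof of~(c).

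\subsection{Complete graphs}\label{complete}
Let $G=K_n$, with all edge weights $1$ and $0<\lambda\le1$. Since $B(K_3)$ has only one basis, assume that $n\ge4$. Each edge is present with probability $p=2/(n-1)$. Let $\kappa_1$ and $\kappa_0$ be the covariances of the indicators of two adjacent edges and two disjoint edges, respectively, and let $\sigma^2$ be the variance of the degree of a fixed vertex $v$. Symmetry, together with the fact that every basis has $n$ edges, gives
\[\sigma^2=(n-1)\,p(1-p)+(n-1)(n-2)\,\kappa_1,\qquad p(1-p)+2(n-2)\,\kappa_1+\binom{n-2}2\kappa_0=0.\]
It follows that $\kappa_0\le0$ and $\kappa_1\le0$ if and only if
\begin{equation}\label{target}
\frac{n-3}{n-1}\le\sigma^2\le\frac{2(n-3)}{n-1}.
\end{equation}

A basis consists of a $2$-regular graph on a set $R$ of $m\ge3$ vertices, together with a spanning forest with root set $R$. For $m<n$, such a forest has a Pr\"ufer code (see for example~\cite[Sec.~5.3]{Sta99}), obtained by repeatedly deleting the largest nonroot leaf and recording its parent. This is a bijection onto the words with $n-m-1$ arbitrary letters followed by one letter from $R$, and each vertex occurs once for each of its children.

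Given $m$, the set $R$ is uniformly distributed. So the degree of $v$ is $1+\xi+\eta$, where $\eta$ is binomial with parameters $n-m-1$ and $1/n$, and $\xi$ is independent of $\eta$, taking the values $2$, $1$ and $0$ with probabilities $1/n$, $(m-1)/n$ and $1-m/n$. The conditional mean of the degree is therefore $2$, and its conditional variance is
\[\frac{m+3}{n}-\frac{(m+1)^2}{n^2}+\frac{(n-m-1)(n-1)}{n^2}=\frac{n(n+1)-m(m+1)}{n^2}.\]
The mean and the final expression are also correct for $m=n$. Hence,
\begin{equation}\label{var}
\sigma^2=\frac{n(n+1)-\EE[m(m+1)]}{n^2}.
\end{equation}

By the exponential formula, the $2$-regular simple graphs on $m$ labelled vertices have total weight $m!\,s_m$, where
\[\sum_{m\ge0}s_mz^m=\exp\Bigl(\frac\lambda2\sum_{\ell\ge3}\frac{z^\ell}{\ell}\Bigr).\]
Differentiation gives $(m+1)s_{m+1}=m\,s_m+\frac\lambda2\,s_{m-2}$ for $m\ge2$. In particular, $m\,s_m$ is nondecreasing, so $s_m\ge s_{m-2}/2$ for $m\ge4$. This also holds for $m=3$, since $s_1=0$. As $\lambda\le1$, the recurrence then shows that $s_3\ge s_4\ge\cdots$.

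Set $q_m=n(n-1)\cdots(n-m+1)/n^m$. There are $m\,n^{n-m-1}$ forests with a given root set of size $m$, so the probability of the value $m$ is proportional to $s_m\,m\,q_m/n=s_m(q_m-q_{m+1})$. Since $s_m$ is nonincreasing and $m(m+1)$ is increasing, Chebyshev's sum inequality and summation by parts give
\[\EE[m(m+1)]\le\frac{\sum_{m=3}^nm(m+1)(q_m-q_{m+1})}{\sum_{m=3}^n(q_m-q_{m+1})}
=\frac{12q_3+2\sum_{m=4}^nm\,q_m}{q_3}=12+\frac{2n\,q_4}{q_3}=2n+6.\]
Also, $\EE[m(m+1)]\ge12$. Substituting both bounds into~\eqref{var} gives
\[\frac{(n-3)(n+2)}{n^2}\le\sigma^2\le\frac{(n-3)(n+4)}{n^2}.\]
This implies~\eqref{target}, because $(n+2)(n-1)\ge n^2$ and $(n+4)(n-1)\le2n^2$. Thus~(d) holds, and Theorem~\ref{main} is proved.

\section{Discussion}\label{disc}
Theorem~\ref{main} has the following consequences and limitations.
\begin{enumerate}[label=(\roman*),leftmargin=9mm,itemsep=1mm]
\item By~(iii) and~(iv) of Section~\ref{prop}, $B(G_0)$ is not Rayleigh, and its basis generating polynomial does not have the half-plane property. The matroid $B(G_1)$ in~\eqref{rank4} has rank $4$, which by~\cite{Wag05} is the smallest possible rank of a counterexample.

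\item A transversal matroid in which each element lies in at most one set of the presentation is a direct sum of matroids of rank at most $1$, and so is balanced. Part~(a) shows that two sets per element are enough for balance to fail. The example of Choe and Wagner is therefore sharpened as far as possible in this respect.

\item When the edges of $G_0$ are listed in order around the $5$-cycle, the sets $E_v$ form an antichain of cyclic intervals. So $B(G_0)$ is a multi-path matroid, and the result of~\cite{CohTetYel15} for lattice path matroids does not extend from linear to cyclic orders.

\item Counting the bases of $B(G)$ is \#P-complete~\cite{GimNoy06}. However, membership of $\B(G)$ can be expressed in monadic second-order logic, so the bases can be counted in polynomial time on graphs of bounded treewidth~\cite{ArnLagSee91}. By~(a), they can be counted exactly in polynomial time on the class of all graphs $G$ for which $B(G)$ is balanced.

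\item Parts~(a) and~(d) show that, for large $n$, the uniform measure on the bases of $B(K_n)$ has pairwise negative correlations although $B(K_n)$ is not balanced.

\item By~\eqref{four}, the ratio $Z_{ef}Z^{ef}/(Z_e^fZ_f^e)$ for $G(P_m^2,P_m^2)$, with $\lambda=1$ and all edge weights~$1$, is $48/47$ for $m=3$ and tends to $16/15$ as $m\to\infty$. The supremum of this ratio over all bicircular matroids is not determined here. Nor is a characterization obtained of the individual graphs $G$ for which $B(G)$ is balanced.
\end{enumerate}

\end{document}
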